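# Coverage depth of linear codes: a sharp weight formula and the optimum to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coverage depth of a linear code is the expected number of random draws of columns of a generator matrix needed to reach full rank. Bertuzzo, Ravagnani and Yaakobi expressed it through the weight distributions of $n$ extension codes. We replace their formula by a hierarchy of alternating bounds and determine exactly when these bounds become equalities. We then determine the minimum coverage depth of an $[n,k]_q$ code, for fixed $q$ and fixed rate, up to an additive error $\exp(-\Omega(\log^2 n))$. Previously it was known up to $O(1)$. The key is a converse theorem: no large matrix over $\mathbb F_q$ has appreciably more independent sets of columns than a random one.

## 1. Introduction

Let $C$ be an $[n,k]_q$ code with $1\le k<n$, and put
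$$r=n-k,\qquad m=\min(k,r).$$
Draw columns of a generator matrix uniformly with replacement, and let $T_C$ be the number of draws needed to reach rank $k$. The *coverage depth* is $D(C)=\mathbb E\,T_C$, written $\mathbb E[\mathcal C]$ in [2]. The two problems of [2] are to compute $D(C)$ and to find its minimum $D_{\rm opt}$ over all $[n,k]_q$ codes.

### Previous results

**Formulas.** Let $C_t=C\otimes\mathbb F_{q^t}$, and let $W_w(C_t)$ be its number of words of weight $w$. The main theorem of Bertuzzo, Ravagnani and Yaakobi [2, Theorem 6.3] expresses $D(C)$ through the weight distributions of $C_1,\dots,C_n$. Kong, Elishco, Wang and Duman [4] later gave a Möbius formula over the subspaces of $\mathbb F_q^k$. Its input is equivalent to the weight distributions of $C_1,\dots,C_k$. Gross, Grunbaum, Bertuzzo, Yaakobi and Ravagnani [3] gave a sum over complete flags.

**The optimum.** Bar-Lev, Sabary, Gabrys and Yaakobi [1] proved
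$$D(C)\ge D_{\rm MDS}:=n(H_n-H_r),$$
with equality exactly for MDS codes. Here $H_n$ is the harmonic number. Simplex codes are optimal for their parameters [3, 4], as are Hamming and first-order Reed–Muller codes [3]. The rates of these families tend to $0$ or $1$.

At a fixed rate in $(0,1)$, Wang and Yaakobi [8] proved $D_{\rm opt}\le D_{\rm MDS}+O(1)$ by random coding. The paper [3] computed the average over random codes exactly and halved this bound on the gap. To my knowledge, no matching lower bound was known, even for the constant term.

### New results

Define
$$h_t(C)=\sum_{w=1}^{r}\frac nw\,\frac{\binom rw}{\binom nw}\,W_w(C_t),\qquad 
p_M(x)=\prod_{i=1}^M\frac{q^i-x}{q^i-1}=\sum_{t=0}^M\gamma_{M,t}x^t,$$
$$D_M(C)=D_{\rm MDS}-\sum_{t=1}^M\gamma_{M,t}\,h_t(C).$$
Thus $D_M$ uses one number from each of the first $M$ extension codes.

Let $\rho(C)$ be the largest dimension of a subcode supported within $r$ coordinates. If $d$ and $d^\perp$ are the minimum distances of $C$ and its dual, then $\rho(C)\le\min(r-d+1,\ k-d^\perp+1)\le m$.

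**Theorem 1.**

(a) For every $M\ge0$ we have $(-1)^M\big(D(C)-D_M(C)\big)\ge0$. Equality holds if and only if $M\ge\rho(C)$.

(b) The average of $|D(C)-D_M(C)|$ over all $[n,k]_q$ codes is at most $\frac{4n}{r}\prod_{i=1}^{M+1}(q^i-1)^{-1}$.

(c) For every $q$ and $M\ge1$ there are two codes of equal length and dimension whose first $M$ extensions have the same weight distributions, but whose coverage depths differ.

Part (a) reduces the $n$ extensions of [2] to $\rho(C)$, and its case $M=0$ is the MDS bound. By (b), at a fixed rate $O(\sqrt{\log(1/\epsilon)})$ extensions give average error $\epsilon$, whatever the length. Part (c) extends [2, Example 6.1], which is the case $q=2$, $M=1$.

Our main result concerns the optimum. Put
$$P_j(r)=\prod_{i=0}^{j-1}(1-q^{i-r}),\qquad \Lambda=D_{\rm MDS}+\sum_{j=1}^r\frac nj\big(1-P_j(r)\big),$$
$$\pi_u=\prod_{i>u}(1-q^{-i}),\qquad \kappa_t=\sum_{u\ge0}u^t(1-\pi_u).$$
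Theorems 2 and 3 hold with
$$\omega=m^{-c\log_q m},$$
where $c>0$ is an absolute constant.

**Theorem 2.** Let $C'$ be a uniformly random $[n,k]_q$ code.

(a) For all $q,n,k$,
$$\Lambda-33\,\frac nr\sqrt\omega\ \le\ D_{\rm opt}\ \le\ \mathbb E\,D(C')\ \le\ \Lambda .$$

(b) For fixed $q$ and every fixed integer $A\ge1$, uniformly in $n$ and $k$,
$$D_{\rm opt}=n(H_n-H_r)+\frac nr\left(\sum_{t=0}^{A-1}\frac{\kappa_t}{r^t}+O_{q,A}(m^{-A})\right).$$
The first two coefficients are
$$\kappa_0=\sum_{i\ge1}\frac1{q^i-1},\qquad \kappa_1=\frac12\Big(\kappa_0^2+\sum_{i\ge1}\frac1{(q^i-1)^2}\Big).$$

(c) For every $[n,k]_q$ code $C$ and every $t$, we have $\Pr(T_C\le t)\le(1+8\omega)\Pr(T_{C'}\le t)$.

The upper bound in (a) is the usual random coding bound (compare [3, 8]). The lower bound is new. It shows that if $k/n\to R\in(0,1)$, then $D_{\rm opt}-D_{\rm MDS}\to\kappa_0/(1-R)$, and it gives every further term as well. For binary codes of rate $1/2$,
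$$D_{\rm opt}=n\ln2+2.71339\ldots+\frac{7.6876\ldots}{n}+O(n^{-2}).$$

Theorem 2 rests on the following inequality. For a matrix $X$, let $I_j(X)$ be the fraction of $j$-sets of column positions whose columns are linearly independent.

**Theorem 3.** Let $1\le r<n$ and $m=\min(r,n-r)$. Every $r\times n$ matrix $X$ over $\mathbb F_q$ satisfies
$$I_j(X)\le(1+8\omega)\,P_j(r)\qquad(0\le j\le r).$$

A uniformly random matrix has $\mathbb E\,I_j=P_j(r)$, so this is sharp up to the factor $1+8\omega$.

## 2. Proof of Theorem 1

For $J\subseteq[n]$, let $e(J)$ be the dimension of the subcode of $C$ supported in $J$. If $X$ is an $r\times n$ parity-check matrix, then $e(J)=|J|-\operatorname{rank}X_J$. The columns of a generator matrix outside $J$ have rank $k-e(J)$. Let $J_j$ be a uniformly random $j$-subset of $[n]$.

The order in which positions are first drawn is uniform and independent of the waiting times. When $j$ positions are unseen, the wait for a new one has mean $n/j$. This wait is needed exactly when the unseen set $J$ has $e(J)>0$. Hence, as in [2, Section 4],
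$$D(C)=\sum_{j=1}^n\frac nj\Pr\big(e(J_j)>0\big)=D_{\rm MDS}+\sum_{j=1}^r\frac nj\big(1-I_j(X)\big).\tag{1}$$
We will also use
$$\frac1{r-u}\le\frac{u+1}r\qquad(0\le u\le r-1).\tag{2}$$

**(a)** The code $C_t$ has $q^{te(J)}$ words supported in $J$, so
$$\mathbb E\big[q^{te(J_j)}-1\big]=\sum_{w\ge1}W_w(C_t)\binom jw\Big/\binom nw .$$
Since $\sum_{j=1}^r\frac1j\binom jw=\frac1w\binom rw$, we get $h_t(C)=\sum_{j=1}^r\frac nj\,\mathbb E[q^{te(J_j)}-1]$. As $p_M(1)=1$, it follows that
$$D_M(C)=D_{\rm MDS}+\sum_{j=1}^r\frac nj\,\mathbb E\big[1-p_M(q^{e(J_j)})\big].$$
Now $p_M(q^e)=0$ for $1\le e\le M$. Subtracting from (1) gives
$$D(C)-D_M(C)=\sum_{j=1}^r\frac nj\,\mathbb E\big[p_M(q^{e(J_j)})\,\mathbf 1_{e(J_j)>M}\big].\tag{3}$$
For $e>M$, the number $p_M(q^e)$ is nonzero and has sign $(-1)^M$. Some $J$ with $|J|\le r$ has $e(J)>M$ exactly when $\rho(C)>M$. This proves (a).

**(b)** For $e>M$,
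$$|p_M(q^e)|\le\frac{\prod_{i=0}^M(q^e-q^i)}{\prod_{i=1}^{M+1}(q^i-1)}.$$
When $e=e(J)$, the numerator counts independent $(M+1)$-tuples of codewords supported in $J$. A given independent tuple lies in a uniformly random code with probability at most $q^{-r(M+1)}$. So for $|J|=r-u$ the numerator has mean at most $q^{-u(M+1)}\le2^{-u}$. Now apply (2), (3) and $\sum_{u\ge0}(u+1)2^{-u}=4$.

**(c)** We use the split of the subspace lattice by the sign of its Möbius function, as Wood [9] did for the MacWilliams extension problem.

Put $R_C(U,Y)=\mathbb E\,U^{e(J)}$, where $J$ contains each position independently with probability $Y$. This is a polynomial, and $R_C(q^t,Y)=\sum_wW_w(C_t)Y^w$. By (1) and the beta integral,
$$D(C)=n\int_0^1\big(1-R_C(0,Y)\big)\frac{dY}Y.\tag{4}$$

Let $B=\mathbb F_q^{M+1}$ and $N=q^{M+1}$. Let $\mathcal F_+$ and $\mathcal F_-$ be the multisets of subspaces $V\le B$ of even and odd dimension respectively, where $V$ has multiplicity $q^{\binom{\dim V}2}$. Weisner's theorem [7, Section 3.9], applied to the subspace lattice, says that for $0\ne W\le W'\le B$,
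$$\sum_{V:\,V+W=W'}(-1)^{\dim V}q^{\binom{\dim V}2}=0 .$$
So for each $W\ne0$, the multiset of numbers $\dim((V+W)/W)$ is the same over $\mathcal F_+$ and over $\mathcal F_-$. In particular $|\mathcal F_+|=|\mathcal F_-|$.

Define codes $C^\pm$ as follows. For each member $V$ of $\mathcal F_\pm$, adjoin a new basis vector $b_V$ to $B$. Take as columns the vectors $b_V+v$ with $v\in V$, each repeated $N/|V|$ times. These columns span the enlarged space, so $C^+$ and $C^-$ have the same length and dimension.

Words of the $t$-th extension correspond to $\mathbb F_q$-linear maps $\phi$ from the enlarged space to $\mathbb F_{q^t}$. Put $U=q^t$. Fix $\phi|_B$ with kernel $W$, and let $\sigma=\dim((V+W)/W)$. Summing $Y^{\rm weight}$ on the block of $V$ over all values of $\phi(b_V)$ gives
$$g_\sigma=q^\sigma Y^{N-N/q^\sigma}+(U-q^\sigma)Y^N .$$
The contributions of each $W\neq0$ therefore agree for the two codes. Counting the injective maps $\phi|_B$, we obtain
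$$R_{C^+}-R_{C^-}=\prod_{i=0}^M(U-q^i)\cdot\Big(\prod_{V\in\mathcal F_+}g_{\dim V}-\prod_{V\in\mathcal F_-}g_{\dim V}\Big).$$
This holds for infinitely many $U$, so it is a polynomial identity. It shows that the first $M$ extensions have equal weight distributions.

Now take $U=0$ and let $Y$ be a primitive $N$-th root of unity. Then $g_\sigma=0$ exactly when $\sigma=0$. Only $\mathcal F_+$ contains the zero subspace, so $\Phi(Y)=R_{C^+}(0,Y)-R_{C^-}(0,Y)$ is a nonzero polynomial.

Take the direct sum of each code with the repetition code of length $s$. This preserves the equality of weight distributions and multiplies $R(0,Y)$ by $1-Y^s$. Suppose the two coverage depths agreed for every $s\ge1$. Subtracting (4) for consecutive $s$ would give
$$\int_0^1\Phi(Y)(1-Y)Y^{s-1}\,dY=0\qquad\text{for all }s\ge1.$$
This forces $\Phi=0$, a contradiction. ∎

## 3. Four lemmas

In Sections 3 and 4, matrices need not have full rank. Write $(n)_j=n(n-1)\cdots(n-j+1)$. For an $r\times n$ matrix $X$ and $j\le\min(r,n)$, put
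$$a_j(X)=I_j(X)/P_j(r).$$
We have $P_j(r)\ge\prod_{i\ge1}(1-2^{-i})>1/4$ and $1-P_j(r)\le q^{j-r}/(q-1)$. Hence
$$a_j(X)\le4,\qquad a_j(X)\le1+8q^{j-r-1}\le 1+4q^{j-r}.\tag{5}$$

For an independent set $S$ of $i$ columns, let $X/S$ be the $(r-i)\times(n-i)$ matrix formed by the other columns modulo the span of $S$.

**Lemma 4.** Let $i\le j$ and $\beta\ge0$. If $a_{j-i}(X/S)\le\beta$ for every independent $i$-set $S$, then $a_j(X)\le\beta\,a_i(X)$.

*Proof.* Sample $j$ columns without replacement, condition on the first $i$, and use $P_j(r)=P_i(r)P_{j-i}(r-i)$. ∎

The next lemma follows from a theorem of Kovačević [5, Section 4]. We include a short proof.

**Lemma 5.** $a_j(X)\le\dfrac{n^j}{(n)_j}(1-q^{-r})^{-j}$.

*Proof.* Put $F_j(r)=P_j(r)(1-q^{-r})^{-j}$. We claim that $j$ independent samples from any distribution $\mu$ on $\mathbb F_q^r$ are linearly independent with probability at most $(1-\mu(0))^jF_j(r)$. The lemma is the case where $\mu$ is the distribution of a uniformly random column.

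The claim is clear for $j\le1$. For $j\ge2$ we may assume $\mu(0)=0$, by conditioning. Let $p_1,\dots,p_\Theta$ be the masses of the $\Theta=(q^r-1)/(q-1)\ge j$ one-dimensional subspaces. Pass to the quotient by the first sample. By induction, the probability is at most $F_{j-1}(r-1)\sum_ip_i(1-p_i)^{j-1}$.

The function $p(1-p)^{j-1}$ is increasing and concave on $[0,1/j]$, and its maximum on $[0,1]$ is at $1/j$. So on $[0,1]$ it lies below its tangent at $1/\Theta$. The sum is therefore at most $(1-1/\Theta)^{j-1}=F_j(r)/F_{j-1}(r-1)$. ∎

Let $S_p\subseteq[n]$ contain each element independently with probability $p$. The next lemma is an elementary variant of Samorodnitsky's inequality for ranks of random subsets [6].

**Lemma 6.** Suppose $\nu:2^{[n]}\to\mathbb R$ satisfies $0\le\nu(S\cup\{i\})-\nu(S)\le1$ for all $S$ and $i$. Then for $b>1$ and $0\le p\le1$,
$$\mathbb E\,b^{\nu(S_{p/b})}\le b^{\mathbb E\nu(S_p)}.$$

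*Proof.* We use induction on $n$, the case $n=0$ being trivial. For $S_p\subseteq[n-1]$, write $\mathbb E\nu(S_p)=\alpha$ and $\mathbb E\nu(S_p\cup\{n\})=\alpha+x$, where $0\le x\le1$. By induction, the left side is at most
$$b^\alpha\Big(1+\frac pb(b^x-1)\Big)\le b^\alpha\big(1+px(1-1/b)\big)\le b^\alpha(1+px\ln b)\le b^{\alpha+px}.\qquad∎$$

For a linear functional $\xi$ on $\mathbb F_q^r$, let $z=z(\xi)$ be the number of columns of $X$ in $\ker\xi$. If $\xi\neq0$, these columns form an $(r-1)\times z$ matrix $X_\xi$ in a basis of $\ker\xi$. Put
$$y_i=\frac{q(z-i)}{n-i}-1,\qquad Q_j=\prod_{i<j}(1+y_i)=q^j\frac{(z)_j}{(n)_j}.$$

**Lemma 7.** For $0\le j<r\le n$,
$$a_j(X)=\mathbb E_{\xi\ne0}\big[Q_j\,a_j(X_\xi)\big],$$
$$(q-1)\big(a_{j+1}(X)-a_j(X)\big)=-\mathbb E_{\xi\ne0}\big[Q_j\,y_j\,a_j(X_\xi)\big].$$
Terms with $z<j$ are read as zero.

*Proof.* Count ordered independent $j$-tuples of columns together with a nonzero $\xi$ vanishing on them:
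$$(q^{r-j}-1)(n)_jI_j(X)=\sum_{\xi\ne0}(z)_jI_j(X_\xi).$$
Since $P_j(r-1)/P_j(r)=q^j(q^{r-j}-1)/(q^r-1)$, this is the first identity.

Next count ordered independent $(j+1)$-tuples together with a $\xi$ vanishing on the first $j$ columns but not on the last:
$$q^{r-j-1}(q-1)(n)_{j+1}I_{j+1}(X)=\sum_{\xi\ne0}(z)_j(n-z)I_j(X_\xi).$$
We have $P_j(r-1)/P_{j+1}(r)=q^r/(q^r-1)$ and $q(n-z)/(n-j)=q-1-y_j$. Therefore
$$(q-1)a_{j+1}(X)=\mathbb E_{\xi\ne0}\big[Q_j(q-1-y_j)\,a_j(X_\xi)\big].$$
Subtract $q-1$ times the first identity. ∎

## 4. Proof of Theorem 3

For an integer $\ell\ge0$, let $\delta_\ell$ be the supremum of $a_j(X)-1$ over all $r\times n$ matrices with
$$r\ge q^\ell,\qquad n-r\ge q^{4\ell},$$
and all $0\le j\le r$. By (5) and $a_0=1$, we have $0\le\delta_\ell\le8/q$.

**Proposition 8.** There is an absolute constant $\ell_0\ge80$ such that, for all $q$ and all $\ell\ge\ell_0$,
$$\delta_\ell\le q^{-\ell/2}\,\delta_{\ell-1}+q^{-\ell^2/50}.$$

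The idea is that the factor $y_j$ in Lemma 7 is small for the hyperplanes that matter. A bound on the excess of the sections $X_\xi$ therefore gives a much better bound for $X$ itself.

*Proof.* Put
$$L=q^\ell,\quad \delta=\delta_{\ell-1},\quad \varepsilon=\delta+q^{-\ell^2},\quad K=2\lfloor\ell/80\rfloor,\quad \eta=K/L.$$
All estimates are for $\ell$ larger than an absolute constant. They are uniform in $q$ because $\ell\le\log_2L$, $q=L^{1/\ell}$ and $q^{\ell^2}\le L^{\log_2L}$. In particular, any quantity exponentially small in $L$ is eventually below $\eta q^{-\ell^2}$.

**Step 1: reduction to $L$ rows.** Let $\delta^*$ be the supremum defining $\delta_\ell$, restricted to $r=L$. For general $r$, apply (5) if $j\le r-L$. Otherwise apply Lemma 4 with $i=r-L$, together with (5). This gives
$$\delta_\ell\le(1+4q^{-L})(1+\delta^*)-1\le\delta^*+16q^{-L}.\tag{6}$$
By Lemma 5, $1+\delta^*\le(1-\frac1{2L^2})^{-1}(1-Lq^{-L})^{-1}$. Hence $\delta_\ell\le q^{-2\ell}$ for all large $\ell$. Applying this at $\ell-1$ shows that
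$$\varepsilon\le1/L.$$

Fix an $L\times n$ matrix $X$ with $n-L\ge L^4$, and an index $j_0\le L$. Write $a_j=a_j(X)$. We will prove
$$a_{j_0}-1\le4q^{-\ell^2}+\frac{\ell^3}L\,\Gamma,\qquad\text{where }\ \Gamma=25\,\varepsilon L^{7/20}+36\,q^{-\ell^2/45}.\tag{7}$$
By (5), we may assume that $j_0>L-\ell^2\ge L/2$. We may also assume that $a_{j_0}>1$.

**Step 2: $X$ has few short dependencies.** Let $h=\lfloor L/2\rfloor$. For each independent $h$-set $S$, the matrix $X/S$ is admissible in the definition of $\delta_{\ell-1}$. Lemma 4 gives $1<a_{j_0}\le(1+\delta)a_h$. Therefore
$$1-I_h(X)\le\delta+q^{-L/2}.$$

Let $\nu(S)=|S|-\operatorname{rank}X_S$ and $p=L/(8n)$. Then
$$\mathbb E\,e^{|S_p|-L/2}\le e^{(e-1)L/8-L/2}\le e^{-L/4}.$$
So $\Pr(|S_p|>L/2)\le e^{-L/4}$ and $\mathbb E[|S_p|\mathbf 1_{|S_p|>L/2}]\le Le^{-L/4}$. A uniformly random set of any given size at most $h$ is dependent with probability at most $1-I_h(X)$. It follows that
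$$\Pr(\nu(S_p)\ge1)\le\varepsilon,\qquad \mathbb E\,\nu(S_p)\le L\varepsilon\le1.$$

Lemma 6 with $b=2$ gives $\mathbb E\,2^{\nu(S_{p/2})}-1\le2^{L\varepsilon}-1\le L\varepsilon$. Since $\log_2x\le x$, every integer $\nu\ge0$ satisfies
$$\nu\le\mathbf 1_{\nu\ge1}\log_2L+\frac2L(2^\nu-1).$$
Thus $\mathbb E\,\nu(S_{p/2})\le\varepsilon(\log_2L+2)$. Apply Lemma 6 again, now with $b=q$. For $\theta=L/(16qn)$ we obtain
$$\mathbb E\,q^{\nu(S_\theta)}\le q^{\varepsilon(\log_2L+2)}\le1+\varepsilon L^{1/10}.\tag{8}$$

**Step 3: the moments of $z$ are nearly binomial.** Let $x_1,\dots,x_n$ be the columns of $X$. Let $\xi$ be uniform over all functionals, including zero. Put
$$\psi_i=q\,\mathbf 1_{\xi(x_i)=0}-1,\qquad y=\frac1n\sum_i\psi_i=\frac{qz}n-1.$$
Let $z_*$ and $y_*$ be the same variables for the $n\times n$ identity matrix. Then $z_*$ is binomial with parameters $n$ and $1/q$. Hoeffding's lemma gives $\mathbb E\,e^{\tau y_*}\le e^{\tau^2q^2/(8n)}$ for real $\tau$. Consequently
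$$\mathbb E\,e^{\tau y_*}\le2\quad(|\tau|\le L^2/q),\qquad \Pr(y_*>\eta)\le e^{-2n\eta^2/q^2}\le e^{-2L^2/q^2}.\tag{9}$$

For a nontrivial additive character $\chi$ of $\mathbb F_q$, we have $\psi_i=\sum_{\lambda\ne0}\chi(\lambda\xi(x_i))$. So $n^t\,\mathbb E\,y^t$ counts the sequences $(i_1,\lambda_1),\dots,(i_t,\lambda_t)$ in $[n]\times\mathbb F_q^\times$ with $\sum_u\lambda_ux_{i_u}=0$. Every sequence counted for the identity matrix is also counted for $X$. Hence
$$\mu_t:=\mathbb E\,y^t-\mathbb E\,y_*^t\ge0\qquad\text{for all }t\ge0.$$

Since $\mathbb E\prod_{i\in S}(1+\psi_i)=q^{\nu(S)}$, we have
$$\mathbb E\prod_{i=1}^n(1+\theta\psi_i)=\mathbb E\,q^{\nu(S_\theta)}.$$
The product equals $(1+(q-1)\theta)^z(1-\theta)^{n-z}$. This is $e^{sy}$ times a constant depending only on $q,n,\theta$, where
$$s=\frac nq\ln\frac{1+(q-1)\theta}{1-\theta}\in\Big[\frac{n\theta}2,\,2n\theta\Big]=\Big[\frac L{32q},\,\frac L{8q}\Big].$$
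The identity matrix has $\nu\equiv0$, so $\mathbb E\,e^{sy}=\mathbb E\,e^{sy_*}\cdot\mathbb E\,q^{\nu(S_\theta)}$. By (8) and (9),
$$\sum_{t\ge0}\mu_t\frac{s^t}{t!}\le2\varepsilon L^{1/10}.$$

Put $v=y/\eta$ and $v_*=y_*/\eta$. All terms of the last sum are nonnegative, and $t!\le K^t$ for $t\le K$. Therefore
$$0\le\mathbb E\,v^t-\mathbb E\,v_*^t\le\Delta:=2\varepsilon L^{1/10}(32q)^K\qquad(0\le t\le K).\tag{10}$$
As $K$ is even, $y_*^K\le K!\,\tau^{-K}\cosh(\tau y_*)$. Taking $\tau=L^2/q$ in (9) gives
$$\mathbb E\,v_*^K\le2(q/L)^K.\tag{11}$$

**Step 4: a test function.** Fix $j$ with $L-\ell^2\le j<L$. Regard
$$f=Q_j\,(\eta-y_j)=(1+\eta)Q_j-Q_{j+1}$$
as a polynomial in $y$, and write $f_+=\max(f,0)$. We claim that
$$\mathbb E\,f_+(y)\le\eta(1+\Gamma).\tag{12}$$

For $i\le j$ we have
$$y-y_i=\frac{i(q-1-y)}{n-i}.$$
For complex $y$ with $|y|\le\eta$, this gives $|y_i|\le2\eta$. Hence $|f|\le3\eta(1+2\eta)^L\le3\eta e^{2K}$ on that disc. By Cauchy's estimate,
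$$f/\eta=\sum_t c_tv^t\qquad\text{with }|c_t|\le3e^{2K}.$$
Let $g(v)=\sum_{t<K}c_tv^t$.

Now consider the real values of $y$ that come from $z\in\{0,\dots,n\}$. For these,
$$y-\eta\le y_i\le y,\qquad 0\le Q_j\le(1+y)^j.\tag{13}$$
So $f\ge0$ whenever $y\le\eta$. Also $f>0$ forces $y<2\eta$, which gives $f_+\le\eta e^{2K}(2+|v|)$. We compare $f_+/\eta$ with $g$ in two ranges.

- If $|v|\le\frac12$, then $f_+=f$, and $|f/\eta-g|\le6e^{2K}v^K$.
- If $|v|>\frac12$, then $f_+/\eta\le3e^{2K}(2v)^K$ and $|g|\le6e^{2K}(2v)^K$.

Since $2e^2<16$, in both cases
$$|f_+/\eta-g|\le9\cdot16^Kv^K.$$
Also $\sum_{t<K}|c_t|\le3\cdot16^K$. Using (10) and (11),
$$\begin{aligned}
\frac{\mathbb E f_+(y)-\mathbb E f_+(y_*)}\eta
&\le3\cdot16^K\Delta+9\cdot16^K\big(\mathbb E\,v^K+\mathbb E\,v_*^K\big)\\
&\le16^K\big(12\Delta+36(q/L)^K\big)\\
&\le24\,\varepsilon L^{1/10}q^{10K}+36\,q^{-(\ell-5)K}\\
&\le24\,\varepsilon L^{7/20}+36\,q^{-\ell^2/45}.
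\end{aligned}$$
The last line uses $\ell/40-2\le K\le\ell/40$.

Under the binomial law, $Q_j$ and $Q_{j+1}$ both have mean $1$. So $\mathbb E f(y_*)=\eta$ exactly. Moreover $f_+-f\le Q_{j+1}\mathbf 1_{y>\eta}\le q^L\mathbf 1_{y>\eta}$. By (9),
$$\mathbb E f_+(y_*)\le\eta+q^Le^{-2L^2/q^2}\le\eta(1+\varepsilon).$$
This proves (12).

**Step 5: the recursion.** By Lemma 7,
$$(q-1)(a_{j+1}-a_j)+\eta a_j=\mathbb E_{\xi\ne0}\big[f(y)\,a_j(X_\xi)\big].\tag{14}$$

If $y\ge-\frac12$, then $z\ge n/(2q)\ge L^4/q^2$. The matrix $X_\xi$ has $L-1\ge L/q$ rows, and $z-(L-1)\ge(L/q)^4$. Hence $0\le a_j(X_\xi)\le1+\delta$.

If $y<-\frac12$, then (5) and (13) give $f(y)\,a_j(X_\xi)\le8\cdot2^{-j}\le\eta\varepsilon$.

By (12), the right side of (14) is therefore at most
$$\frac{1+\delta}{1-q^{-L}}\,\eta(1+\Gamma)+\eta\varepsilon\le\eta\big((1+\varepsilon)(1+\Gamma)+\varepsilon\big)\le\eta(1+3\Gamma).$$
Rearranging,
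$$a_{j+1}-1\le\Big(1-\frac\eta{q-1}\Big)(a_j-1)+3\eta\Gamma\le\max(a_j-1,\,0)+3\eta\Gamma .$$
Start at $j=L-\ell^2$, where $a_j-1\le4q^{-\ell^2}$ by (5), and iterate at most $\ell^2$ times. Since $3\eta\le\ell/L$, this proves (7).

Finally, (6) and (7) give
$$\delta_\ell\le25\ell^3L^{-13/20}(\delta+q^{-\ell^2})+\frac{36\ell^3}Lq^{-\ell^2/45}+4q^{-\ell^2}+16q^{-L}.$$
For large $\ell$ this is at most $L^{-1/2}\delta+q^{-\ell^2/50}$. ∎

**Completion of the proof of Theorem 3.** Put $c'=\ell_0^{-2}$. We claim that $\delta_\ell\le8q^{-c'\ell^2}$ for all $\ell$. For $\ell\le\ell_0$ this follows from $\delta_\ell\le8/q$. For $\ell>\ell_0$, Proposition 8 and induction give
$$\delta_\ell\le q^{-c'\ell^2}\big(8q^{-\ell/2+2c'\ell}+1\big)\le8q^{-c'\ell^2}.$$

Let $c=c'/64$ and $x=\log_qm$, so that $\omega=q^{-cx^2}$. If $x\ge4$, take $\ell=\lfloor x/4\rfloor\ge x/8$. Then $a_j(X)-1\le\delta_\ell\le8\omega$. If $x<4$, then (5) gives $a_j(X)-1\le8/q\le8\omega$. ∎

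## 5. Proof of Theorem 2

Choose a uniformly random $r\times n$ matrix, and enlarge its row space to a uniformly random $r$-dimensional space containing it. By $GL_n(\mathbb F_q)$-invariance, the result is a uniformly random $r$-dimensional subspace. Enlarging the row space preserves the independence of any set of columns. So a parity-check matrix $X'$ of $C'$ satisfies
$$\mathbb E\,I_j(X')\ge P_j(r).\tag{15}$$

**(a)** The upper bound follows from (1) and (15).

For the lower bound, let $X$ be a parity-check matrix of any $[n,k]_q$ code $C$, and write $j=r-u$. By Theorem 3 and $I_j\le1$,
$$I_j(X)-P_j(r)\le\min(8\omega,\,2^{-u})\le\sqrt{8\omega}\;2^{-u/2}.$$
By (1) and (2),
$$\Lambda-D(C)\le\frac nr\sqrt{8\omega}\sum_{u\ge0}(u+1)2^{-u/2}\le33\,\frac nr\sqrt\omega .$$

**(b)** For fixed $q$ and $A$ we have $\sqrt\omega=O(m^{-A})$, so it suffices to expand
$$\Lambda-D_{\rm MDS}=\frac nr\sum_{u=0}^{r-1}\frac r{r-u}\big(1-P_{r-u}(r)\big).$$
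Since $0\le P_{r-u}(r)-\pi_u\le q^{-r}$, replacing $P_{r-u}(r)$ by $\pi_u$ changes the sum by at most $r^2q^{-r}$. By (2),
$$0\le\frac r{r-u}-\sum_{t<A}\frac{u^t}{r^t}=\frac r{r-u}\cdot\frac{u^A}{r^A}\le\frac{(u+1)u^A}{r^A}.$$
As $1-\pi_u\le q^{-u}$, the sum equals $\sum_{t<A}\kappa_tr^{-t}+O_A(r^{-A})$.

To evaluate $\kappa_0$ and $\kappa_1$, let $Z_1,Z_2,\dots$ be independent geometric variables with $\Pr(Z_i\ge t)=q^{-it}$, and let $Z=\sum_iZ_i$. The number of uniformly random vectors needed to span $\mathbb F_q^N$ is distributed as $N+Z_1+\dots+Z_N$. Hence $\Pr(Z_1+\dots+Z_N\le u)=P_N(N+u)$, and letting $N\to\infty$ gives $\Pr(Z\le u)=\pi_u$. Thus $\kappa_0=\mathbb EZ$ and $\kappa_1=\mathbb E\binom Z2$. The stated values follow from
$$\mathbb EZ_i=\frac1{q^i-1},\qquad \operatorname{Var}Z_i=\frac1{q^i-1}+\frac1{(q^i-1)^2}.$$

**(c)** Let $\lambda_j$ be the probability that exactly $j$ positions are unseen after $t$ draws. It does not depend on the code, and $\Pr(T_C\le t)=\sum_{j=0}^r\lambda_jI_j(X)$. Apply Theorem 3 and (15). ∎

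## 6. Remarks

By Theorem 2(a) and Markov's inequality, all but a fraction $33\,\omega^{1/4}$ of $[n,k]_q$ codes have coverage depth within $\frac nr\,\omega^{1/4}$ of the optimum.

The proof of Theorem 2(c) uses only that the unseen set is uniform given its size. The same inequality therefore holds for the probability of unique decoding on the $q$-ary erasure channel.

The constant $c$ is very small and has not been optimized, so the lower bound in Theorem 2 is of asymptotic interest. We do not determine $D_{\rm opt}$ exactly at each finite length, and we do not construct explicit codes attaining the expansion. We also do not know whether $\omega$ can be made exponentially small in $m$ for fixed $q$.
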